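\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage{ytableau}
\ytableausetup{centertableaux,boxsize=1.3em}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\mathfrak D}
\newcommand{\UU}{\mathfrak U}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rd}{\operatorname{cr}}
\newcommand{\pair}[1]{\langle #1,\alpha_i^\vee\rangle}
\newcommand{\head}{e_i^{\max}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Symplectic right keys by doubling]{Symplectic right keys and Demazure atoms by doubling letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
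We give a short proof of Santos' theorem that the Demazure atoms in type $C$
are the fibres of the right key map on Kashiwara-Nakashima tableaux. Write
every letter of a tableau twice and keep the first half of the result in the
plactic monoid. We show that this operation, when iterated, stops at the right
key, and the theorem follows. The proof needs no case analysis on columns, no
\emph{jeu de taquin} slide and no earlier theorem on Demazure crystals.
\end{abstract}
\maketitle

\section{Introduction}

An irreducible character of the symplectic group $Sp_{2n}$ is the generating
function of the Kashiwara-Nakashima (KN) tableaux of some shape $\lambda$.
These tableaux are the vertices of a crystal $\B^\lambda$ \cite{KN94}, and
they multiply in a plactic monoid, which Lecouvey \cite{Lec02} related to the
symplectic \emph{jeu de taquin} of Sheats \cite{She99}. By work of Kashiwara
\cite{Kas93} and Littelmann \cite{Lit95}, Demazure characters are generating
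functions of subsets $\B_v\subseteq\B^\lambda$, one for each vector $v$ in the
Weyl group orbit of $\lambda$. What remains of $\B_v$ when the smaller sets
$\B_u$ are removed is the Demazure atom $\widehat\B_v$.

In type $A$, Lascoux and Sch\"utzenberger \cite{LS90} found the atom containing
a tableau $T$ by computing its right key $K_+(T)$. Santos \cite{San21} defined
$K_+(T)$ for KN tableaux, and his main theorem is that
\[
\widehat\B_v=\{T\in\B^\lambda\mid K_+(T)=K(v)\},
\]
where $K(v)$ is the key tableau of weight $v$. He follows the symplectic slides
to show that the columns of $K_+(T)$ are nested, studies in six cases how a
crystal operator changes a split column, and then combines the columns in an
induction on the Bruhat order.

An independent approach, valid for symmetrizable Kac-Moody algebras, is due to
Jacon and Lecouvey \cite{JL20}, and it is the closest to ours. They start from
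three general theorems of Kashiwara and Littelmann: crystals can be dilated, a
sufficiently divisible dilatation of a vertex is a tensor product of extremal
vertices, and an outer factor of this product detects the Demazure crystals
(see \cite{Kas96,Kas02,Lit94}). They then reduce the computation of that factor
to fundamental weights, which are treated type by type. Dilatation also
underlies the computation of keys by virtualization in \cite{AS21,AGHT24}.

Our proof assumes none of those three theorems and no result of \cite{San21}.
It studies one map $h:\B^\lambda\to\B^\lambda$, which doubles each letter and
keeps the first plactic factor of shape $\lambda$. On a string of length $m$
that starts at a key tableau, $h$ moves the position $a$ to $\min(2a,m)$.
Consequently the iterates of $h$ take every tableau to a key tableau. The
definition of a two-column KN tableau forces this limit to be $K_+(T)$, so we
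never compute the dilatation of a column or the effect of a crystal operator on
its splitting. Besides textbook facts on the Bruhat order, we import only the
crystal and plactic structure of KN tableaux, which the statement of the
theorem already requires.

Several ideas are borrowed. Doubling is Kashiwara's dilatation \cite{Kas96} by
the factor $2$, which on words needs only the signature rule (compare
\cite{Lec03}). Proposition~\ref{limit} is a version for the first factor of
\cite[Proposition 8.3.2]{Kas02}, and Lemma~\ref{half}(a) adapts an argument of
\cite[Section 3.1]{JL20}. The induction on strings in Theorem~\ref{main} is
modelled on Littelmann's for paths \cite{Lit94}. Finally,
Proposition~\ref{column} is in the spirit of the criterion of \cite{LS90} for
the shape of a product to be the sum of the shapes, which Gerber and Gruber
\cite{GG26} have extended to all finite types.

Section~\ref{SecTab} fixes the notation for the Bruhat order and for tableaux.
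Section~\ref{SecCrystal} recalls the crystal of words and expresses the right
key through plactic factorizations. In Section~\ref{SecMain} we introduce $h$,
identify its limit in Theorem~\ref{rightkey}, and prove Santos' theorem as
Theorem~\ref{main}.

\section{Signed permutations, symplectic tableaux and keys}\label{SecTab}

\subsection{The Bruhat order on an orbit}
The group $B_n$ of signed permutations acts on $\Z^n$. It is generated by the
reflections $s_iv=v-\pair{v}\alpha_i$, $1\le i\le n$, where
$\alpha_1,\dots,\alpha_n$ are the simple roots of type $C_n$ and
$\pair{v}=v_i-v_{i+1}$, with $v_{n+1}=0$. Partitions are vectors
$\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ and are added as vectors. Thus
$\lambda$ is a sum of partitions $\omega_k=(1^k,0^{n-k})$, one for each of its
columns, $k$ being the height of the column.

For $v\in B_n\lambda$, let $\sigma_v$ be the shortest element of $B_n$ that
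sends $\lambda$ to $v$. We write $u\le v$ if $\sigma_u\le\sigma_v$ in the
Bruhat order. Two standard properties will be used.
\begin{enumerate}
\item[(B1)] If $v\neq\lambda$, then $\pair{v}<0$ for some $i$. For every such
$i$, the root $\sigma_v^{-1}\alpha_i$ is negative, so that
$s_i\sigma_v<\sigma_v$ and $s_iv<v$.
\item[(B2)] If $s_i\sigma>\sigma$, then $u\le s_i\sigma\lambda$ if and only if
$u\le\sigma\lambda$ or $s_iu\le\sigma\lambda$.
\end{enumerate}
The second is the subword property, because the vectors $u\le\sigma\lambda$
are exactly the vectors $\rho\lambda$ with $\rho\le\sigma$
\cite[Theorem 2.2.2 and Proposition 2.5.1]{BB05}.

\subsection{KN tableaux and key tableaux}
The alphabet is $1<\dots<n<\overline n<\dots<\overline1$, and a \emph{column}
is a strictly increasing word, drawn vertically. Columns of equal height, and
tableaux of equal shape, are compared entrywise.

Let $z_1>\dots>z_p$ be the unbarred letters $z$ such that both $z$ and
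$\overline z$ lie in a column $C$. Put $t_0=n+1$, and let $t_j$ be the largest
unbarred letter below $\min(t_{j-1},z_j)$ such that neither $t_j$ nor
$\overline{t_j}$ lies in $C$. The column is \emph{admissible} if
$t_1,\dots,t_p$ exist. Replacing each $z_j$ by $t_j$ then gives a column
$\ell C$, and replacing instead each $\overline{z_j}$ by $\overline{t_j}$ gives
a column $rC$. One has $\ell C\le C\le rC$. A \emph{KN (skew) tableau} is a
filling of a (skew) diagram by admissible columns which becomes semistandard
when each column $C$ is replaced by the two columns $\ell C,\,rC$. Its reading
word $\rd(T)$ lists the columns from right to left, each from top to bottom.
The $i$-th entry of the weight $\wt$ of a word or tableau is the number of
letters $i$ minus the number of letters $\overline i$.

For $v\in B_n\lambda$, the \emph{key tableau} $K(v)$ has in its $c$-th column
the letters $i$ with $v_i\ge c$ and the letters $\overline i$ with $v_i\le-c$.
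It is a KN tableau of shape $\lambda$ and weight $v$, and the columns of height
$k$ of $K(\sigma\lambda)$ are equal to $K(\sigma\omega_k)$. The \emph{key
columns} $K(u)$, $u\in B_n\omega_k$, are the columns of height $k$ containing
no pair $z,\overline z$. They are fixed by $\ell$ and $r$, and every $rC$ is a
key column.

\section{The crystal of words and plactic factorizations}\label{SecCrystal}

\subsection{Crystal operators and the plactic product}
Fix $i$ and a word $w$. Mark the letters $i,\overline{i+1}$ with $+$ and the
letters $i+1,\overline i$ with $-$; for $i=n$, mark $n$ with $+$ and
$\overline n$ with $-$. Cancel pairs $+-$ until the signs read
$-^{\varepsilon_i(w)}+^{\varphi_i(w)}$. The operator $f_i$ acts on the leftmost
remaining $+$, by $i\mapsto i+1$ or $\overline{i+1}\mapsto\overline i$ (by
$n\mapsto\overline n$ if $i=n$), and $e_i$ makes the inverse change on the
rightmost remaining $-$. The result is $0$ if there is no such sign. This
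\emph{signature rule} defines the crystal $G_n$ of all words.

An \emph{$i$-string} is a maximal sequence $w,f_iw,\dots,f_i^mw$ of words. Its
\emph{head} is $w$, and its length is $m=\pair{\wt w}$. We write $\head x$ for
the head of the $i$-string through $x$. For a concatenation $xy$, the rule
gives
\begin{gather}
\varepsilon_i(xy)\ge\varepsilon_i(x),\qquad
f_i(xy)\in\{f_i(x)\,y,\ x\,f_i(y)\},\label{prefix}\\
\head(xy)=\head(x)\,\head(y)\quad\text{if }\varphi_i(x)=0.\label{heads}
\end{gather}

We take the following from \cite{KN94,She99,Lec02}; see
\cite[Sections 2.3, 3.1, 3.2 and Corollary 6.3.9]{Lec02}.
\begin{enumerate}
\item[(C1)] The reading words of the KN tableaux of shape $\lambda$ form a
connected component $\B^\lambda$ of $G_n$. All of them are obtained by
operators $f_i$ from $K(\lambda)$, the only one killed by every $e_i$. We
identify these tableaux with their words.
\item[(C2)] Each component of $G_n$ has a unique isomorphism $w\mapsto P(w)$
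onto some $\B^\lambda$. The rule $P(x)\cdot P(y)=P(xy)$ defines a product on
KN tableaux. A KN skew tableau $S$ rectifies to $P(\rd(S))$.
\end{enumerate}

The weights of $\B^\lambda$ lie in $\lambda-Q^+$, where
$Q^+=\sum_i\Z_{\ge0}\alpha_i$, and $\lambda$ occurs once. Reversing the
$i$-strings shows that their multiset is $B_n$-invariant. This gives two
familiar facts, for $v=\sigma\lambda$.
\begin{enumerate}
\item[(K1)] $K(v)$ is the only element of $\B^\lambda$ of weight $v$.
\item[(K2)] If $m=\pair{v}\ge0$, then $K(v)$ is the head of its $i$-string and
the other end is $f_i^mK(v)=K(s_iv)$. Hence every key tableau is at an end of
its $i$-string.
\end{enumerate}
Indeed, if $e_iK(v)\ne0$ in (K2), then $v+\alpha_i$ and its reflection
$v-(m+1)\alpha_i$ are weights. So are $\lambda+\beta$ and $\lambda-(m+1)\beta$,
with $\beta=\sigma^{-1}\alpha_i$, and these cannot both lie in $\lambda-Q^+$.

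\begin{definition}
A map $g:\B^\lambda\to\B^\mu$ is \emph{monotone} if, for every $i$, it sends
heads of $i$-strings to heads of $i$-strings, and whenever $f_iT\neq0$ we have
$g(f_iT)=f_i^a\,g(T)$ for some $a\ge0$.
\end{definition}

A monotone map sends each $i$-string into an $i$-string and commutes with
$\head$. A composite of monotone maps is monotone.

\subsection{First factors and the right key}

\begin{lemma}\label{factor}
Let $\lambda=\mu^1+\dots+\mu^p$ be a sum of partitions, and $\mu=\mu^1$. Every
$T\in\B^\lambda$ has a unique factorization $T=T_1\cdots T_p$ with
$T_j\in\B^{\mu^j}$. The factor $\pi_\mu(T):=T_1$ depends only on $T$ and $\mu$.
Moreover:
\begin{enumerate}
\item[(a)] $\pi_\mu$ is monotone, and $\pi_\mu\pi_{\mu+\nu}=\pi_\mu$ if $\nu$
and $\lambda-\mu-\nu$ are partitions;
\item[(b)] $K(\sigma\lambda)=K(\sigma\mu^1)\cdots K(\sigma\mu^p)$ for all
$\sigma\in B_n$.
\end{enumerate}
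\end{lemma}

\begin{proof}
The words $\rd(T_1)\cdots\rd(T_p)$, with $T_j\in\B^{\mu^j}$, form a union of
components of $G_n$. Only one of these words has weight $\lambda$, and it is
killed by every $e_i$. So exactly one of the components is isomorphic to
$\B^\lambda$. By (C2), the factorization exists, is unique, and commutes with
the crystal operators.

We may find it by first writing $T=A\cdot A'$, with shapes $\mu$ and
$\lambda-\mu$, and then factoring $A'$. Hence $T_1=A$ depends only on $T$ and
$\mu$. Factoring $\pi_{\mu+\nu}(T)$ in the same way gives the identity in (a),
and $\pi_\mu$ is monotone by \eqref{prefix}. If $T=K(\sigma\lambda)$, the
vectors $\sigma^{-1}\wt T_j\in\mu^j-Q^+$ add up to $\lambda$. Thus
$\wt T_j=\sigma\mu^j$ for all $j$, and (b) follows from (K1).
\end{proof}

\begin{definition}[\cite{San21}]
Let $T\in\B^\lambda$. For each column height $k$ of $T$, take a KN skew tableau
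$S$ which rectifies to $T$, has the same multiset of column heights as $T$, and
has a rightmost column $C$ of height $k$. The \emph{right key} $K_+(T)$ is the
filling of $\lambda$ whose columns of height $k$ are equal to $rC$.
\end{definition}

By (C2), the columns of such an $S$, read from right to left, are a
factorization of $T$ as in Lemma~\ref{factor}. Conversely, the lemma factors
$T$ into columns with the heights in any prescribed order, and we obtain an $S$
by placing each factor entirely below and to the left of the preceding one. So
$S$ exists, $C$ does not depend on it, and
\begin{equation}\label{keycolumns}
\text{the columns of height $k$ of $K_+(T)$ are equal to }r\,\pi_{\omega_k}(T).
\end{equation}
We do not assume that $K_+(T)$ is a key tableau. This will be part of
Theorem~\ref{rightkey}.

\begin{example}\label{ex}
Let $n=2$ and $\lambda=(2,1)$. The operator $f_1f_2$ sends the highest weight
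words $1\,12$ and $12\,1$ to $2\,1\overline2$ and $2\overline2\,1$. Since
$r(2\overline2)=2\overline1$, we get
\[
T=\ytableaushort{12,{\overline2}}
=\ytableaushort{2}\cdot\ytableaushort{1,{\overline2}}
=\ytableaushort{2,{\overline2}}\cdot\ytableaushort{1}\,,
\qquad K_+(T)=\ytableaushort{22,{\overline1}}\,.
\]
\end{example}

\section{Doubling, right keys and Demazure atoms}\label{SecMain}

\subsection{Doubling and halving}
For a word $w=x_1\cdots x_p$, put $\delta w=x_1x_1\cdots x_px_p$. The
uncancelled signs of $\delta w$ are those of $w$, each written twice. Therefore
\[
\wt(\delta w)=2\wt w,\qquad \varepsilon_i(\delta w)=2\varepsilon_i(w),\qquad
\delta(f_iw)=f_i^2(\delta w).
\]
In particular, if $P(w)=f_{j_q}\cdots f_{j_1}K(\lambda)$, then
$P(\delta w)=f_{j_q}^2\cdots f_{j_1}^2K(2\lambda)$, which depends only on
$P(w)$. So $\delta$ induces monotone maps $\delta:\B^\lambda\to\B^{2\lambda}$,
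and $\delta(A\cdot A')=\delta A\cdot\delta A'$.

\begin{definition}
The map $h:\B^\lambda\to\B^\lambda$ is given by $h(T)=\pi_\lambda(\delta T)$.
\end{definition}

\begin{lemma}\label{half}
The map $h$ is monotone and has the following properties.
\begin{enumerate}
\item[(a)] $\pi_\mu h=h\pi_\mu$ whenever $\mu$ and $\lambda-\mu$ are
partitions.
\item[(b)] It fixes every key tableau. If $v\in B_n\lambda$ and
$0\le a\le m=\pair{v}$, then
\[
h\bigl(f_i^aK(v)\bigr)=f_i^{\min(2a,m)}K(v).
\]
\item[(c)] If $T\neq K(\lambda)$, then $h(T)\neq K(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\delta$ and $\pi_\lambda$ are monotone, hence so is $h$.

(a) Write $T=A\cdot A'$ with $A=\pi_\mu(T)$. Then
$\delta T=\delta A\cdot\delta A'$, so $\pi_{2\mu}(\delta T)=\delta A$. Using
Lemma~\ref{factor}(a) twice,
$\pi_\mu h(T)=\pi_\mu(\delta T)=\pi_\mu(\delta A)=h(A)$.

(b) By (K1) and Lemma~\ref{factor}(b), $\delta K(v)=K(2v)=K(v)\cdot K(v)$ for
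every $v\in B_n\lambda$, so $h$ fixes $K(v)$. If $m\ge0$, each factor has
signature $+^m$ by (K2). Hence $f_i^{2a}$ acts $\min(2a,m)$ times on the first
factor.

(c) The tableau $T$ is obtained by lowering operators from some
$f_iK(\lambda)$. By monotonicity, $h(T)$ is obtained by lowering operators from
$h(f_iK(\lambda))$, which is not $K(\lambda)$ by (b).
\end{proof}

\begin{proposition}\label{limit}
For every $T\in\B^\lambda$, some iterate $h^j(T)$ is a key tableau.
\end{proposition}

\begin{proof}
This holds for $K(\lambda)$, so it suffices to pass from $T$ to $f_iT\neq0$.
Suppose that $h^j(T)$ is a key tableau. As $h^j$ is monotone, $h^j(f_iT)$ lies
on the $i$-string of that key tableau. By (K2), it equals $f_i^aK(v)$ for some
$v$ and some $0\le a\le m=\pair{v}$. Lemma~\ref{half}(b) gives
\[
h^{j+t}(f_iT)=f_i^{\min(2^ta,m)}K(v),
\]
which is $K(v)$ or $K(s_iv)$ as soon as $2^t\ge m$.
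\end{proof}

Since $\B^\lambda$ is finite and $h$ fixes the key tableaux, the map $H=h^N$
is the same for all large $N$. Its values are key tableaux. By
Lemma~\ref{half}, it is monotone, commutes with the maps $\pi_\mu$, fixes the
key tableaux, and sends no other tableau to $K(\lambda)$.

\subsection{The limit is the right key}
Let $C$ be an admissible column and $K(u)$ a key column, both of height $k$.
By the definition of a KN tableau, $rC\le K(u)$ says that $C$, with $K(u)$ on
its right, is a KN tableau. By (C1), this says that the word $K(u)\,C$ lies in
the component $\B^{2\omega_k}$. A word lies in a component if and only if its
image under $\head$ does. So (K2) and \eqref{heads} give
\begin{equation}\label{test}
rC\le K(u)\iff r(\head C)\le K(s_iu),\qquad\text{provided }\pair{u}\le0.
\end{equation}

\begin{proposition}\label{column}
For every admissible column $C$, we have $H(C)=rC$.
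\end{proposition}

\begin{proof}
We show, by induction on $u\in B_n\omega_k$, that every admissible column $C$
of height $k$ satisfies
\[
rC\le K(u)\iff H(C)\le K(u).
\]
This is enough: taking for $K(u)$ the key columns $rC$ and $H(C)$ yields
$H(C)\le rC\le H(C)$.

The column $K(\omega_k)=12\cdots k$ is the smallest of height $k$, and it is
its own only preimage under both $r$ and $H$. So for $u=\omega_k$ both sides
say that $C=K(\omega_k)$. For $u\ne\omega_k$, choose $i$ with $\pair{u}<0$, so
that $s_iu<u$ by (B1). Then
\begin{align*}
rC\le K(u)&\iff r(\head C)\le K(s_iu)\\
&\iff H(\head C)\le K(s_iu)\iff H(C)\le K(u).
\end{align*}
The first step is \eqref{test} and the second is the induction hypothesis. The
third is \eqref{test} for the column $H(C)$, because $r$ fixes the key columns
$H(C)$ and $\head H(C)=H(\head C)$.
\end{proof}

\begin{theorem}\label{rightkey}
We have $K_+=H$ on $\B^\lambda$. In particular, $K_+$ is monotone, its values
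are key tableaux, and $K_+(T)=K(\lambda)$ if and only if $T=K(\lambda)$.
\end{theorem}

\begin{proof}
Write $H(T)=K(\sigma\lambda)$. By Lemma~\ref{factor}(b) and
Proposition~\ref{column}, its columns of height $k$ are equal to
\[
K(\sigma\omega_k)=\pi_{\omega_k}H(T)=H\pi_{\omega_k}(T)=r\,\pi_{\omega_k}(T).
\]
By \eqref{keycolumns}, these are the columns of $K_+(T)$.
\end{proof}

\begin{example}
The tableau $T$ of Example~\ref{ex} is in position $a=1$ on the $1$-string of
$K(2,-1)$, which has length $m=3$:
\[
\ytableaushort{11,{\overline2}}\ \xrightarrow{\,f_1\,}\
\ytableaushort{12,{\overline2}}\ \xrightarrow{\,f_1\,}\
\ytableaushort{22,{\overline2}}\ \xrightarrow{\,f_1\,}\
\ytableaushort{22,{\overline1}}\,.
\]
So $h(T)$ is in position $2$, and $h^2(T)$, in position $3$, is the right key
found before.
\end{example}

\subsection{Demazure crystals and atoms}
For $X\subseteq\B^\lambda$, let $\D_iX$ be the set of all $T\in\B^\lambda$ such
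that $e_i^aT\in X$ for some $a\ge0$. Given $v=\sigma\lambda$ and a reduced word
$\sigma=s_{i_p}\cdots s_{i_1}$, the \emph{Demazure crystal} and the
\emph{Demazure atom} are
\[
\B_v=\D_{i_p}\cdots\D_{i_1}\{K(\lambda)\},\qquad
\widehat\B_v=\B_v\setminus\bigcup_{u<v}\B_u.
\]
The proof below also shows that $\B_v$ depends only on $v$. Put
\[
\UU(v)=\{T\in\B^\lambda\mid K_+(T)=K(v)\}.
\]

\begin{theorem}[Santos]\label{main}
For every partition $\lambda$ and every $v\in B_n\lambda$,
\[
\B_v=\bigsqcup_{u\le v}\UU(u)\qquad\text{and}\qquad\widehat\B_v=\UU(v).
\]
\end{theorem}

\begin{proof}
The sets $\UU(u)$ are disjoint, so the second identity follows from the first.
Let $X_v=\bigsqcup_{u\le v}\UU(u)$. Theorem~\ref{rightkey} gives
$X_\lambda=\{K(\lambda)\}$. It remains to show that
$\D_iX_{\sigma\lambda}=X_{s_i\sigma\lambda}$ whenever $s_i\sigma>\sigma$.

Let $R$ be an $i$-string of $\B^\lambda$, and let $K(u)$ be the right key of
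its head. Since $K_+$ is monotone, $K(u)$ is a head and $K_+$ maps $R$ into the
$i$-string of $K(u)$. Hence $\pair{u}\ge0$, so $u\le s_iu$ by (B1), and
$R\subseteq\UU(u)\cup\UU(s_iu)$ by (K2).

If $u\le\sigma\lambda$, then the head of $R$ lies in $X_{\sigma\lambda}$, so
$R\subseteq\D_iX_{\sigma\lambda}$. Also $R\subseteq X_{s_i\sigma\lambda}$, by
(B2). If $u\not\le\sigma\lambda$, then $s_iu\not\le\sigma\lambda$ as well. So
$R$ is disjoint from $X_{\sigma\lambda}$, and therefore from
$\D_iX_{\sigma\lambda}$. It is also disjoint from $X_{s_i\sigma\lambda}$, by
(B2). Thus the two sets agree on every $i$-string.
\end{proof}

\subsection{Entrywise comparison and Demazure characters}
The entrywise form of the theorem, and the tableau criterion for the Bruhat
order used in \cite{San21}, also follow from \eqref{test}.

\begin{corollary}
For $u,v\in B_n\lambda$, we have
$\B_v=\{T\in\B^\lambda\mid K_+(T)\le K(v)\}$, and $u\le v$ if and only if
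$K(u)\le K(v)$.
\end{corollary}

\begin{proof}
We use induction on $v$. For $v=\lambda$ both sets are $\{K(\lambda)\}$.
Otherwise choose $i$ with $\pair{v}<0$. As $\sigma_v^{-1}\alpha_i$ is negative,
$\pair{\sigma_v\omega_k}\le0$ for all $k$. The maps $\pi_{\omega_k}$ commute
with $\head$, so \eqref{keycolumns} and \eqref{test} show that
$K_+(T)\le K(v)$ if and only if $K_+(\head T)\le K(s_iv)$. By induction this
means that $\head T\in\B_{s_iv}$, which by the proof of Theorem~\ref{main}
means that $T\in\B_v$. For the last claim, take $T=K(u)\in\UU(u)$.
\end{proof}

The generating functions of $\B_v$ and $\widehat\B_v$ are therefore
\[
\kappa_v=\sum_{K_+(T)\le K(v)}x^{\wt T},\qquad
\widehat\kappa_v=\sum_{K_+(T)=K(v)}x^{\wt T},
\]
where $T$ runs over the KN tableaux of shape $\lambda$.

\section{Final remarks}
The rule that produces the letters $t_j$ was never used in a computation. It
enters through (C1), the statement that tableaux defined by splitting form a
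crystal, and Proposition~\ref{column} shows that this statement already
determines the key of a column.

On the alphabet $\{1,\dots,n\}$, with the operators $f_1,\dots,f_{n-1}$ and the
symmetric group, every column is a key column and Proposition~\ref{column} is
not needed. The remaining steps then prove the type $A$ theorem of Lascoux and
Sch\"utzenberger \cite[Theorem 3.8]{LS90} in its crystal form.

\end{document}
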